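\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Embedding into near Markov shifts by gluing]{A Short Proof of the Embedding Theorem for Near Markov Sofic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcus, Meyerovitch and Wu gave a criterion for a subshift to embed into an irreducible near Markov shift. We deduce it from the statement of Krieger's theorem for mixing shifts of finite type, without modifying Krieger's construction. The idea is to embed finitely many copies of a subshift at once, glued along periodic orbits so that one copy has to land in the required position. For non-mixing targets the criterion needs a small correction, which we supply and show to be necessary. We also give a short proof that the criterion is decidable when the domain is irreducible sofic.
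\end{abstract}

\maketitle

\section{Introduction}

Write $h(X)$ for the entropy of a subshift $X$, and $q_n(S)$ for the number of points of least period $n$ in a shift-invariant set $S$. These invariants determine the proper subshifts of a mixing shift of finite type (SFT).

\begin{theorem}[Krieger \cite{Kr1}]\label{krieger}
A subshift $X$ of smaller entropy than a mixing SFT $T$ embeds into $T$ precisely when $q_n(X)\le q_n(T)$ for every $n\ge1$.
\end{theorem}

For sofic targets there are further obstructions \cite[Example 3.1]{B}, and partial results appear in \cite{B,T,Mac,MMTW,Kr2}. Marcus, Meyerovitch and Wu \cite[Theorem 7]{MMW} treat the near Markov targets $Y$, which come from an irreducible SFT $\hat Y$ by making identifications within a finite subshift $\hat Y_0$. Their criterion asks that the domain $Z$ come in a matching way from a subshift $\hat Z$ and a finite subshift $\hat Z_0$. They embed $\hat Z$ into $\hat Y$ and pass to the quotients, and we keep this plan.

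The difficulty is that the embedding of $\hat Z$ must take prescribed values on $\hat Z_0$ and must send no other point into $\hat Y_0$. Theorem \ref{krieger} promises neither. At this point \cite{MMW} appeals to a modification of the embedding theorem, which is not written out there. The required control can be extracted by going through Krieger's marker construction, as presented in \cite[Section 10.1]{LM} or \cite{Kr2}.

We replace that construction by a symmetry argument. An embedding into $\hat Y$ of a subshift containing the short periodic orbits of $\hat Y$ can only permute those orbits. So we attach to them one copy of $\hat Z$ for each possible permutation, and apply Krieger's theorem once. Whichever permutation occurs, one of the copies was attached by its inverse, and that copy lands correctly. The descent to $Z$, for which \cite{MMW} proves a separate lemma, then needs only the fact that factor codes are quotient maps. The aim of using Krieger's statement in place of his proof comes from \cite{MMTW}, where it is achieved for MacDonald's theorem \cite{Mac} by a different method.

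Our statement, Theorem \ref{main}, differs from \cite[Theorem 7]{MMW} in two respects, and both changes are forced. First, when $\hat Y$ has period $p>1$, the cyclic partition of $\hat Z$ must be compatible with the values prescribed on $\hat Z_0$. Without this the printed conditions are not sufficient (Example \ref{exphase}). For mixing $Y$ we have $p=1$, and the requirement is empty. Second, the assertion that $\hat Z$ can be chosen irreducible needs the understanding that an exceptional fiber may be a single point (Example \ref{exstrict}). We prove the criterion both with and without this understanding.

Section \ref{prelim} fixes notation, and Section \ref{embedding} contains the whole proof of the embedding theorem. The two examples are in Section \ref{blowups}. In Section \ref{decide} we prove the decidability theorem \cite[Theorem 26]{MMW}, without the normal forms for blowups, graph relabelings and explicit periodic point estimates used there.

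\section{Preliminaries}\label{prelim}

Our general reference is \cite{LM}. A \emph{code} is a continuous map between subshifts that commutes with the shift $\sigma$. It is an \emph{embedding} if injective, and a \emph{factor code} if onto. We write $P(X)$ for the set of periodic points of $X$, and $P_m(X)$ for the finite subshift of points of least period at most $m$. Finite subshifts may be empty. We use three standard facts.

\begin{enumerate}
\item[(S1)] Factor codes do not increase entropy, and finite-to-one factor codes preserve it \cite[Theorem 17]{Bow}. A proper subshift of an irreducible sofic shift has smaller entropy \cite[Corollary 4.4.9]{LM}.
\item[(S2)] Every subshift $X$ satisfies $\limsup\frac1n\log q_n(X)\le h(X)$. A mixing SFT $T$ of positive entropy satisfies $\frac1n\log q_n(T)\to h(T)$ \cite[Chapter 4]{LM}.
\item[(S3)] By compactness, a factor code $\alpha$ is a quotient map. So a continuous map $\beta$ that is constant on the fibers of $\alpha$ equals $\bar\beta\circ\alpha$ with $\bar\beta$ continuous. If $\beta$ is a code with the same fibers as $\alpha$, then $\bar\beta$ is an embedding.
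\end{enumerate}

A \emph{blowup} of $Z$ at a finite subshift $Z_0$ is a factor code $\pi_Z:\hat Z\to Z$ such that $\hat Z_0=\pi_Z^{-1}(Z_0)$ is finite and each point outside $Z_0$ has exactly one preimage. It is an \emph{$f_0$-blowup} if its restriction $\hat Z_0\to Z_0$ is $f_0$. We call it \emph{strict} if each point of $Z_0$ has at least two preimages; in \cite{MMW} this is part of the definition. Every blowup satisfies
\begin{equation}\label{invariants}
h(\hat Z)=h(Z),\qquad q_n(\hat Z\setminus\hat Z_0)=q_n(Z\setminus Z_0).
\end{equation}

A \emph{cover} is a factor code whose domain is an irreducible SFT. A subshift $Y$ is \emph{near Markov} \cite{BK} if, for some cover, only finitely many points of $Y$ have several preimages. Its Fischer cover $\pi_Y:\hat Y\to Y$ is then \emph{minimal}: every cover factors through it \cite[Theorem 9]{BKM}. Being finite-to-one, $\pi_Y$ is therefore a strict blowup at a finite subshift $Y_0$. We put $\hat Y_0=\pi_Y^{-1}(Y_0)$.

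A \emph{$p$-phase} on a subshift $X$ is a continuous map $\theta:X\to\mathbb Z/p\mathbb Z$ with $\theta(\sigma x)=\theta(x)+1$. To have one is to be \emph{$p$-periodic} in the sense of \cite{MMTW,MMW}. On an irreducible subshift, any two $p$-phases differ by a constant. The system $X^0=(\theta^{-1}(0),\sigma^p)$, read in blocks of length $p$, is a subshift of entropy $p\,h(X)$. An irreducible SFT $T$ of period $p$ has a $p$-phase, and $T^0$ is a mixing SFT \cite[Section 4.5]{LM}.

\section{The embedding theorem for near Markov shifts}\label{embedding}

We begin with the elementary observation that gluing along periodic orbits yields a subshift.

\begin{lemma}\label{glue}
Let $X$ be a subshift and $f:F\to Q$ a code between finite subshifts, with $F\subseteq X$. There are a subshift $W\supseteq Q$ and a code $\kappa:X\to W$ that agrees with $f$ on $F$ and maps $X\setminus F$ bijectively onto $W\setminus Q$.
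\end{lemma}

\begin{proof}
Choose $r$ so that any $r$ consecutive coordinates determine a point of $F$. Treat words of length $r+1$ as new symbols, outside the alphabet of $Q$. Set
\[
\kappa(x)_i=\begin{cases}
f(u)_i&\text{if }x_{[i,i+r]}=u_{[i,i+r]}\text{ for some }u\in F,\\
x_{[i,i+r]}&\text{otherwise,}
\end{cases}
\]
and let $W=\kappa(X)\cup Q$. Neighboring windows $x_{[i,i+r]}$ overlap in $r$ places. So if the first case applies at every $i$, it applies with the same $u$, and $x\in F$.

Thus for $x\notin F$ the sequence $\kappa(x)$ displays some window of $x$, and in particular $\kappa(x)\notin Q$. Once a window is known, so are its two neighbors: each is either displayed, or belongs to a point of $F$ that the overlap identifies. Hence $\kappa(x)$ determines $x$.
\end{proof}

The next lemma is the symmetry argument.

\begin{lemma}\label{prescribe}
Let $T$ be an irreducible SFT of period $p$ and $X$ a subshift with $h(X)<h(T)$, each with a given $p$-phase. Let $j:P(X)\to P(T)$ be an injection, not necessarily continuous, that commutes with $\sigma$ and preserves phase. Then for every $m$ some embedding $X\to T$ agrees with $j$ on $P_m(X)$.
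\end{lemma}

\begin{proof}
Suppose first that $p=1$. Let $G$ be the finite group of shift-commuting permutations of $P(T)$ that fix every point outside $P_m(T)$. By (S2), there is $N\ge m$ such that $|G|\,q_n(X)\le q_n(T)$ for all $n>N$. Regard $G\times X$ as a disjoint union of copies of $X$, and apply Lemma \ref{glue} to
\[
f:G\times P_N(X)\to P_N(T),\qquad f(g,x)=g(j(x)).
\]
We obtain a subshift $W\supseteq P_N(T)$ and a code $\kappa:G\times X\to W$. This code is injective on each copy of $X$, because each $g\circ j$ is injective. Also $h(W)\le h(X)$, and
\[
q_n(W)=\begin{cases}q_n(T)&\text{if }n\le N,\\ |G|\,q_n(X)&\text{if }n>N.\end{cases}
\]
So Theorem \ref{krieger} gives an embedding $\eta:W\to T$. Embeddings preserve least periods, so $\eta$ permutes $P_m(T)$. Let $g\in G$ be the inverse of this permutation. The embedding $x\mapsto\eta(\kappa(g,x))$ sends each $x\in P_m(X)$ to $\eta(g(j(x)))=j(x)$.

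For general $p$, the case just proved gives an embedding $e:X^0\to T^0$ that agrees with $j$ on $P_m(X^0)$. Extend it to $X$ by $e(\sigma^ix)=\sigma^ie(x)$ for $x\in X^0$ and $0\le i<p$.
\end{proof}

Let $Y$ be near Markov, with $\pi_Y$, $\hat Y$, $Y_0$ and $\hat Y_0$ as in Section \ref{prelim}. Let $p$ be the period of $\hat Y$, and fix a $p$-phase on $\hat Y$.

\begin{theorem}\label{main}
A subshift $Z$ embeds into $Y$ if and only if one of the following holds.
\begin{enumerate}
\item $Z$ is conjugate to $Y$.
\item $h(Z)<h(Y)$, and there is a factor code $f_0:\hat Z_0\to Z_0$ between finite subshifts, with $Z_0\subseteq Z$, such that:
\begin{enumerate}
\item $\pi_Y\circ\hat\rho_0=\rho_0\circ f_0$ for some embeddings $\rho_0:Z_0\to Y_0$ and $\hat\rho_0:\hat Z_0\to\hat Y_0$;
\item $Z$ has an $f_0$-blowup $\pi_Z:\hat Z\to Z$;
\item $q_n(Z\setminus Z_0)\le q_n(Y\setminus Y_0)$ for every $n$;
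\item $\hat Z$ has a $p$-phase for which $\hat\rho_0$ preserves phase.
\end{enumerate}
\end{enumerate}
In (2) the blowup can be chosen strict. If $Z$ is irreducible, it can instead be chosen with $\hat Z$ irreducible.
\end{theorem}

Condition (d) in \cite{MMW} asks only that $\hat Z$ have a $p$-phase. The two versions agree when $p=1$. They also agree when $\hat Z_0$ is a single orbit, since a constant can be added to the phase.

\begin{proof}
\noindent{\bf (Necessity):}
If $Z$ embeds and (1) fails, we may assume that $Z\subsetneq Y$. Then $h(Z)<h(Y)$ by (S1). Take any subshift $\hat Z\subseteq\hat Y$ with $\pi_Y(\hat Z)=Z$, and put $Z_0=Z\cap Y_0$ and $\hat Z_0=\hat Z\cap\hat Y_0$. The inclusion maps, together with the restrictions of $\pi_Y$ and of the phase, satisfy (a)--(d). The choice $\hat Z=\pi_Y^{-1}(Z)$ gives a strict blowup.

For irreducible $Z$ we use an $\omega$-limit set, as in \cite{MMW}. Choose $z\in Z$ with $\omega(z)=Z$ and a preimage $x\in\hat Y$ of $z$. Then $\hat Z=\omega(x)$ maps onto $Z$. Either $x$ is the only preimage of $z$ or $x$ is periodic. In both cases $x\in\omega(x)$, so $\hat Z$ is irreducible.

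\medskip
\noindent{\bf (Sufficiency):}
Assume (2). By \eqref{invariants} and (c), we have $h(\hat Z)<h(\hat Y)$, and we can send the periodic orbits in $\hat Z\setminus\hat Z_0$ to distinct orbits of the same lengths in $\hat Y\setminus\hat Y_0$. Every orbit takes all $p$ phase values, so we can do this preserving phase. By (d), this extends $\hat\rho_0$ to a phase-preserving, shift-commuting injection $j:P(\hat Z)\to P(\hat Y)$ with $j^{-1}(\hat Y_0)=\hat Z_0$.

Choose $m$ with $\hat Y_0\subseteq P_m(\hat Y)$. Lemma \ref{prescribe} gives an embedding $\hat\rho:\hat Z\to\hat Y$ that agrees with $j$ on $P_m(\hat Z)$. Both $\hat Z_0$ and $\hat\rho^{-1}(\hat Y_0)$ lie in $P_m(\hat Z)$, so $\hat\rho$ extends $\hat\rho_0$ and $\hat\rho^{-1}(\hat Y_0)=\hat Z_0$.

It follows that $\pi_Y\circ\hat\rho$, like $\pi_Z$, can identify two distinct points only if both lie in $\hat Z_0$. On $\hat Z_0$ we have $\pi_Y\circ\hat\rho=\rho_0\circ\pi_Z$ by (a), and $\rho_0$ is injective. Thus $\pi_Y\circ\hat\rho$ and $\pi_Z$ have the same fibers, and (S3) gives an embedding of $Z$ into $Y$.
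\end{proof}

\section{Rigidity and examples of blowups}\label{blowups}

The next lemma identifies the minimal covers in our examples, and is used again in Section \ref{decide}.

\begin{lemma}\label{rigid}
A blowup between infinite irreducible SFTs is a conjugacy. Consequently, a blowup whose domain is an infinite irreducible SFT is the minimal cover of its image.
\end{lemma}

\begin{proof}
Distinct points with the same image are periodic, so they are asymptotic in neither direction. That is, the blowup is bi-closing. By a theorem of Nasu \cite{N} (see also \cite[Theorem 4.1]{J}), a bi-closing factor code between irreducible SFTs is constant-to-one. Here the constant must be $1$. For the second assertion, apply the first to the induced code onto the minimal cover.
\end{proof}

\begin{example}\label{exphase}
We show that (d) cannot be weakened to $p$-periodicity of $\hat Z$. Let $\hat Y$ consist of the sequences in which the symbol $0$ alternates with letters from $\{a,b,c\}$, and let $\hat Z$ consist of those that omit $c$. Both are irreducible SFTs of period $2$, and $h(\hat Z)<h(\hat Y)$. Let $u=(a0)^\infty$ and $v=(b0)^\infty$, with $u_0=a$ and $v_0=b$. Every $2$-phase on $\hat Y$ or $\hat Z$ takes equal values at $u$ and $v$. Put
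\[
\hat Y_0=\hat Z_0=\{u,\sigma u,v,\sigma v\},\qquad Y_0=Z_0=\{u,\sigma u\},
\]
and define codes $\pi_0:\hat Y_0\to Y_0$ and $f_0:\hat Z_0\to Z_0$ by
\[
\pi_0(u)=\pi_0(v)=u,\qquad f_0(u)=f_0(\sigma v)=u.
\]
Lemma \ref{glue} extends them to strict blowups $\hat Y\to Y$ and $\hat Z\to Z$. The first is the minimal cover of $Y$, by Lemma \ref{rigid}.

Condition (a) holds with $\rho_0$ the identity, $\hat\rho_0(u)=u$ and $\hat\rho_0(\sigma v)=v$. Condition (b) holds by construction, and (c) holds because $\hat Z\setminus\hat Z_0\subseteq\hat Y\setminus\hat Y_0$. Also $h(Z)<h(Y)$ and $\hat Z$ is $2$-periodic. So all the conditions in \cite[Theorem 7(2)]{MMW} are met.

However, the $2$-phase of $\hat Y$ descends to $Y$ by (S3). An embedding $Z\to Y$ would pull it back to $Z$, and then to a $2$-phase $\theta$ on $\hat Z$ with $\theta(u)=\theta(\sigma v)=\theta(v)+1$. No such phase exists, so $Z$ does not embed into $Y$.
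\end{example}

\begin{example}\label{exstrict}
The blowup in Theorem \ref{main} cannot always be both strict and irreducible. Form $Y$ by identifying the two fixed points of the full $2$-shift $\hat Y$, and let $Z$ consist of the only fixed point of $Y$. Condition (c) forces $Z_0=Z$. By (a), $\hat Z$ then consists of one or two fixed points. In the first case the blowup is not strict, and in the second $\hat Z$ is reducible.
\end{example}

\section{Decidability of the embedding problem}\label{decide}

Keep $Y$ as in Theorem \ref{main}. Let $Z$ be an infinite irreducible sofic shift with Fischer cover $\phi:X\to Z$, and consider the SFT
\[
E=\{(x,x')\in X\times X:\phi(x)=\phi(x')\}.
\]
For a finite subshift $Z_0\subseteq Z$, the sets $X_0=\phi^{-1}(Z_0)$ and $E_0=E\cap(X_0\times X_0)$ are finite. We replace the unknown blowup by a finite object. A \emph{seed} consists of such a $Z_0$, an embedding $\rho_0:Z_0\to Y_0$, a $p$-phase $\theta$ on $X$, and a phase-preserving code $\psi_0:X_0\to\hat Y_0$ with $\pi_Y\circ\psi_0=\rho_0\circ\phi$ on $X_0$, such that
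\begin{enumerate}
\item[(i)] $\theta(x)=\theta(x')$ for all $(x,x')\in E\setminus E_0$;
\item[(ii)] $\psi_0(x)=\psi_0(x')$ for all $(x,x')\in E_0$ that are not isolated in $E$.
\end{enumerate}

\begin{proposition}\label{seed}
Suppose that $h(Z)<h(Y)$. Then $Z$ embeds into $Y$ if and only if some seed satisfies condition (c) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
\noindent{\bf (Necessity):}
Assume that $Z\subseteq Y$, and let $\rho_0$ be the inclusion of $Z_0=Z\cap Y_0$. Then (c) holds. We lift $\phi$ to $\hat Y$; compare \cite[Theorem 9]{BKM} and \cite[Corollary 20(3)]{MMW}. The SFT $\{(x,y)\in X\times\hat Y:\phi(x)=\pi_Y(y)\}$ is a blowup of $X$ at $X_0$. By (S1), an irreducible component of maximal entropy still projects onto $X$. By Lemma \ref{rigid}, this component is the graph of a code $\psi:X\to\hat Y$, and $\pi_Y\circ\psi=\phi$.

Let $\psi_0=\psi|_{X_0}$, and let $\theta$ be the pullback under $\psi$ of the phase of $\hat Y$. The equality $\psi(x)=\psi(x')$ holds on $E\setminus E_0$, and hence on its closure. As $E_0$ is finite, this gives (i) and (ii).

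\medskip
\noindent{\bf (Sufficiency):}
Given a seed, extend $\psi_0$ to a locally constant function $\gamma$ from $X$ to the finite set $\hat Y_0\cup\{*\}$. By (ii), the set
\[
D=\{(x,x')\in E\setminus E_0:\gamma(x)\ne\gamma(x')\}
\]
is obtained from a compact set by removing isolated points, so it is compact. Its image in $Z$ therefore lies in a clopen set $U$ disjoint from $Z_0$. Redefine $\gamma$ to be $*$ on $\phi^{-1}(U)$. It is still a locally constant extension of $\psi_0$, and now $\gamma(x)=\gamma(x')$ throughout $E\setminus E_0$. Put
\[
\psi(x)=\bigl(\phi(x),(\gamma(\sigma^ix))_{i\in\mathbb Z}\bigr),\qquad \hat Z=\psi(X).
\]
Projection to the first coordinate is then a blowup of $Z$ at $Z_0$, with $\hat Z_0=\psi(X_0)$. For $x\in X_0$, the points $\psi(x)$ and $\psi_0(x)$ determine each other, since $\rho_0(\phi(x))=\pi_Y(\psi_0(x))$. So $\hat\rho_0(\psi(x))=\psi_0(x)$ defines an embedding that satisfies (a).

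Finally, $\theta$ is constant on the fibers of $\psi$. Outside $X_0$ this follows from (i), and on $X_0$ it holds because $\psi_0$ preserves phase. By (S3), $\theta$ descends to a phase on $\hat Z$, which satisfies (d). Theorem \ref{main} now applies.
\end{proof}

\begin{theorem}\label{decidable}
There is an algorithm which, given presentations of an irreducible sofic shift $Z$ and a near Markov shift $Y$ with $h(Z)<h(Y)$, decides whether $Z$ embeds into $Y$.
\end{theorem}

\begin{proof}
We use the standard procedures for computing Fischer covers, listing the points of a given period, and testing inclusion of sofic shifts; see \cite[Chapter 3]{LM}. If $Z$ is finite, it is one orbit, of length $n$ say, and we test whether $q_n(Y)>0$. So assume that $Z$ is infinite.

The SFT $E$ is the edge shift of a graph $H$ whose edges are pairs of equally labeled edges of the Fischer graph of $Z$. We keep only those edges that lie on bi-infinite paths. A periodic point of $E$ is isolated exactly when its connected component in $H$ is a single cycle. In the corresponding graph for $Y$, the off-diagonal points form a finite open set, so we can read off $\hat Y_0$ and $Y_0$ from such cycles.

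Next we list all seeds. There are finitely many choices of $Z_0$, since its least periods must occur in $Y_0$, and finitely many choices of $\rho_0$ and $\psi_0$. If $p$ divides the period of $X$, there are $p$ choices of $\theta$, each a function of the initial vertex of $x_0$; otherwise there are none. Condition (ii) is checked by the test for isolation above. The difference $\theta(x)-\theta(x')$ is constant on each connected component of $H$. So (i) says that each component on which it is nonzero is a single cycle whose orbit lies in $E_0$, and this too can be checked.

Now run two procedures in parallel. The first enumerates all block codes $\rho$ from $Z$ to the full shift on the alphabet of $Y$. It answers yes on finding one with $\rho(Z)\subseteq Y$ that is injective. Injectivity is decidable, because it means that the SFT $\{(x,x'):\rho(\phi(x))=\rho(\phi(x'))\}$ is contained in $E$. The second tests (c) for $n=1,2,\dots$, discards each seed that fails, and answers no when none is left. By Proposition \ref{seed}, exactly one of the two procedures halts, and its answer is correct.
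\end{proof}

\end{document}
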